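\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Double coset basis and Bruhat order: short proofs]{On the double coset basis and the Bruhat order for $p$-adic loop groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

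\begin{abstract}
We give short proofs of the two theorems by which Muthiah settled conjectures of Braverman, Kazhdan, and Patnaik on the Iwahori-Hecke algebra of a $p$-adic loop group. The first says that the double coset basis has polynomial structure constants. Its main step, the Iwahori-Matsumoto relation, is reduced here to evaluating a sum of $q+1$ terms. The second says that the Bruhat preorder on the semi-group $\cW_\cT$ agrees with the order defined by a length function. We write that length function as a maximum of increments of the semi-infinite length, after which the theorem follows from a single reflection. The same argument recovers the theorem of Muthiah and Orr that the infinitesimal $\eps$ in the length function may be set equal to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Kac-Moody group $\bG$ with Borel subgroup $\bB$, Weyl group $W$ and Tits cone $\cT$. Given a non-archimedean local field $F$, write $\cO$ for its integers, $\pi$ for a uniformizer, and $q$ for the order of the residue field $k$. The Iwahori subgroup $I$ of $G=\bG(F)$ is the preimage of $\bB(k)$ in $\bG(\cO)$.

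In finite type the double cosets of $I$ are indexed by an (extended) affine Weyl group, and Coxeter theory governs both their convolution and their ordering. In untwisted affine type, Braverman, Kazhdan, and Patnaik \cite{bkp} constructed a convolution algebra $\cH(G^+,I)$ on a sub-semi-group $G^+\subset G$ and found its Bernstein presentation. The double cosets in $G^+$ are indexed by the semi-group $\cW_\cT=W\ltimes\cT$, where reduced words are not available. Two properties that are routine in finite type were therefore left as conjectures. Both were proved by Muthiah \cite{m}, and our purpose is to prove both more simply.

\subsection{The double coset basis}

Let $T_x$ be the indicator function of $IxI$, and write $T_xT_y=\sum_z a^z_{x,y}T_z$.

\begin{Theorem}[\cite{m}, and independently \cite{bgr}]\label{thm:A}
Let $\bG$ be untwisted affine, and let $x,y,z\in\cW_\cT$. There is a polynomial with integer coefficients, independent of $F$, whose value at $q$ is $a^z_{x,y}$.
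\end{Theorem}

Like \cite{m}, we start from the Bernstein presentation and compare it with the basis $\{T_x\}$ by means of an Iwahori-Matsumoto relation. The difficulty lies in that relation. In \cite{m} it is derived from the Iwahori factorization, a lemma on the integral points of $\mathbf{U}^+\mathbf{U}^-$, and a computation with the Steinberg relations. In \cite{bgr} it is derived from the geometry of the hovel. We need none of these tools. We convolve with the indicator function of $I\sqcup Is_iI$ and evaluate the result at a point where $q$ of the $q+1$ terms are visibly equal.

\subsection{The Bruhat order}

The Bruhat preorder of \cite{bkp} puts $x$ below $xs_a$ when $a$ and $x(a)$ are both positive double affine roots. Muthiah introduced a length function $\ell$ on $\cW_\cT$, involving an infinitesimal $\eps$, and a second order, which puts $x$ below $xs_a$ when $\ell(x)<\ell(xs_a)$.

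\begin{Theorem}[\cite{m}]\label{thm:B}
For every Kac-Moody group $\bG$, these two orders on $\cW_\cT$ are equal. Consequently the Bruhat preorder is antisymmetric.
\end{Theorem}

Our proof rests on the formula
\begin{align}\label{eq:intro}
\ell(x)=\max_{z}\big(L(zx)-L(z)\big),
\end{align}
where $L$ is the semi-infinite length. The effect of a reflection on $L$ can be read off from its definition. If $z$ attains the maximum for $x$, and $a$ and $x(a)$ are positive, then either $z$ or $zs_{x(a)}$ gives a strictly larger value for $xs_a$. This replaces the lemmas of \cite{m} on lengths along root strings, the recursion for $\ell$, the count in the inversion set of a reflection, and the case analysis that combines them.

\subsection{Earlier work}

The plan of Section \ref{sec:basis}, including the final passage from Laurent polynomials to polynomials, is that of \cite{m} and \cite{bgr}. The count of cosets adapts the classical rank-one argument of Iwahori and Matsumoto \cite{im}. Our induction on coweights is a form of the algorithm in \cite[Section 6.2]{bkp} (see also \cite[Section 2.5]{mp}), and we prove it in full. Bardy-Panse and Rousseau \cite{br} study the structure constants further by means of the hovel.

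A second proof of the antisymmetry was given by Muthiah and Orr \cite{mo}, who showed that one may take $\eps=1$. They compare two infinite inversion sets and prove that the discrepancy is finite. This also gives an exact formula for $\ell(xs_a)-\ell(x)$, which we do not reprove.

The semi-infinite length goes back to Lusztig \cite{lus}. In finite type, \eqref{eq:intro} belongs to Schremmer's theory of length positive elements \cite[Section 2.2]{sch}, and Dean \cite{dean} has used such elements in the double affine setting. The expression for $\ell(x)$ given by the particular maximizer used below is due to Philippe \cite{ph}. What we add is the observation that the maximum property holds in all Kac-Moody types and yields Theorem \ref{thm:B} at once.

\section{Preliminaries}

\subsection{Kac-Moody root data}

As in \cite{m}, $P$ is the coweight lattice, roots carry the superscript $\vee$, and $\beta$ is the coroot of the real root $\beta^\vee$. All roots below are real. The simple roots $\alpha_i^\vee$ are linearly independent, and so are the simple coroots $\alpha_i$. Fix a rational weight $\rho^\vee$ with $\langle\alpha_i,\rho^\vee\rangle=1$ for all $i$.

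The Tits cone $\cT\subset P$ consists of the $W$-translates of dominant coweights. It is closed under addition, and it is convex: it contains every point of $P$ on a segment joining two of its elements \cite[Proposition 3.12]{kac}.

For $v\in W$, let $\Inv(v)=\{\gamma^\vee>0\mid v\gamma^\vee<0\}$, and let $|v|=\#\Inv(v)$ be the Coxeter length. We use three standard facts (see \cite[Section 1.3]{kumar}):
\begin{gather}
|vw|=|v|+|w|-2\,\#\big(\Inv(v)\cap\Inv(w^{-1})\big),\label{eq:product}\\
v^{-1}\rho^\vee=\rho^\vee-\sum_{\gamma^\vee\in\Inv(v)}\gamma^\vee,\label{eq:rho}\\
|vs_\beta|>|v|\iff v\beta^\vee>0\qquad\text{for }\beta^\vee>0.\label{eq:reflection}
\end{gather}

\subsection{Double affine roots and reflections}

Elements of $\cW_P=W\ltimes P$ are written $\pi^\mu w$, and $\cW_\cT$ consists of those with $\mu\in\cT$. A \emph{double affine root} is a symbol $a=\beta^\vee+n\pi$, with $\beta^\vee$ a root and $n\in\ZZ$. It is \emph{positive} if $n>0$, or if $n=0$ and $\beta^\vee>0$; otherwise $-a$ is positive. Put
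\begin{align}
s_a=\pi^{n\beta}s_\beta\in\cW_P,\qquad
\pi^\mu w(a)=w\beta^\vee+\big(n+\langle\mu,w\beta^\vee\rangle\big)\pi.
\end{align}
Then $s_a^2=1$, $s_a(a)=-a$, and $xs_ax^{-1}=s_{x(a)}$ for $x\in\cW_P$. Here and below our signs and normalizations are those of \cite{mo,mp}; a few are printed differently in the preprint version of \cite{m}.

We use the same letter for an element of $\cW_P$ and for its usual lift to $G$. Let $U_a\subset G$ be the image of $\pi^n\cO$ in the root subgroup of $\beta^\vee$. The definitions of $\bG$ and $I$ give
\begin{align}\label{eq:root-groups}
xU_ax^{-1}=U_{x(a)},\qquad\text{and}\qquad U_a\subset I\ \text{ if }a>0.
\end{align}

\subsection{The Iwahori-Hecke algebra}

The following construction is also the starting point of \cite{m}. It is needed only in Section \ref{sec:basis}. We abbreviate $T_{s_i}$ to $T_i$.

\begin{Theorem}[{\cite[Proposition 3.4.2, Theorem 5.2.1, Sections 5.3 and 6.2]{bkp}}]\label{thm:bkp}
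Let $\bG$ be untwisted affine.
\begin{enumerate}
\item The double cosets $IxI$, $x\in\cW_\cT$, are distinct, and their union $G^+$ is a semi-group.
\item The complex span $\cH(G^+,I)$ of the functions $T_x$ is an associative algebra under
\begin{align}\label{eq:convolution}
(ff')(g)=\sum_{h\in I\backslash G}f(gh^{-1})f'(h).
\end{align}
\item It contains elements $\Theta_\mu$, $\mu\in\cT$, such that $\Theta_\mu\Theta_\nu=\Theta_{\mu+\nu}$, such that $T_{\pi^\lambda}=q^{\langle\lambda,\rho^\vee\rangle}\Theta_\lambda$ for $\lambda$ dominant, and such that
\begin{align*}
T_i\Theta_\mu-\Theta_{s_i\mu}T_i=(q-1)\frac{\Theta_\mu-\Theta_{s_i\mu}}{1-\Theta_{-\alpha_i}}.
\end{align*}
\end{enumerate}
\end{Theorem}

Set $X_\mu=q^{\langle\mu,\rho^\vee\rangle}\Theta_\mu$. Then $X_\mu X_\nu=X_{\mu+\nu}$, and $X_\lambda=T_{\pi^\lambda}$ for $\lambda$ dominant. With $n=\langle\mu,\alpha_i^\vee\rangle$, the last relation reads
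\begin{align}\label{eq:bernstein}
T_iX_\mu=q^nX_{s_i\mu}T_i+
\begin{cases}
(q-1)\sum_{0\le j<n}q^jX_{\mu-j\alpha_i}&\text{if }n\ge0,\\[2pt]
(1-q)\sum_{n\le j<0}q^jX_{\mu-j\alpha_i}&\text{if }n<0.
\end{cases}
\end{align}

\section{The double coset basis}\label{sec:basis}

In this section $\bG$ is untwisted affine. We first multiply $T_x$ by $T_i$ on either side. We then show that the span of the $T_x$ over Laurent polynomials in $q$ is a ring.

\subsection{The Iwahori-Matsumoto relation}

\begin{Proposition}\label{prop:im}
Let $x\in\cW_\cT$.
\begin{enumerate}
\item If $x(\alpha_i^\vee)>0$, then $T_xT_i=T_{xs_i}$ and $T_{xs_i}T_i=qT_x+(q-1)T_{xs_i}$.
\item If $x^{-1}(\alpha_i^\vee)>0$, then $T_iT_x=T_{s_ix}$ and $T_iT_{s_ix}=qT_x+(q-1)T_{s_ix}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The function $E=1+T_i$ is the indicator function of the group $K_i=I\sqcup Is_iI$, which is the preimage in $\bG(\cO)$ of a minimal parabolic subgroup of $\bG(k)$. By the Bruhat decomposition over $k$, the cosets $K_i/I$ are represented by $1$ and by $q$ elements $us_i$ with $u\in U_{\alpha_i^\vee}$. For $f\in\cH(G^+,I)$, formula \eqref{eq:convolution} gives
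\begin{align*}
(fE)(g)=\sum_{h\in K_i/I}f(gh),
\end{align*}
which depends only on $gK_i$. Let $z\in\cW_\cT$ satisfy $z(\alpha_i^\vee)>0$. Then $zuz^{-1}\in I$ by \eqref{eq:root-groups}, so $f(zus_i)=f(zs_i)$. Hence
\begin{align}\label{eq:average}
(fE)(zs_i)=(fE)(z)=f(z)+qf(zs_i).
\end{align}
Every element of $\cW_\cT$ equals $z$ or $zs_i$ for exactly one such $z$, so \eqref{eq:average} determines $fE$. As the double cosets are distinct, we obtain
\begin{align*}
T_xE=T_x+T_{xs_i},\qquad T_{xs_i}E=q(T_x+T_{xs_i}).
\end{align*}
This is (1).

For (2), we have $(Ef)(g)=\sum_{h\in I\backslash K_i}f(hg)$, with representatives $1$ and $s_iu$. If $z^{-1}(\alpha_i^\vee)>0$, then $z^{-1}uz\in I$. Thus $(Ef)(s_iz)=(Ef)(z)=f(z)+qf(s_iz)$, and we conclude as before.
\end{proof}

The case $x=1$ shows that $T_i$ has inverse $q^{-1}(T_i-q+1)$. Since (1) applies to one of $x$ and $xs_i$, and (2) to one of $x$ and $s_ix$, we get
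\begin{align}\label{eq:im}
T_{xs_i}=T_xT_i^{\pm1},\qquad T_{s_ix}=T_i^{\pm1}T_x\qquad\text{for all }x\in\cW_\cT.
\end{align}
The exponents are the signs of $x(\alpha_i^\vee)$ and $x^{-1}(\alpha_i^\vee)$ respectively, so they do not depend on $F$.

\subsection{Polynomiality of the structure constants}

\begin{proof}[Proof of Theorem \ref{thm:A}]
To treat all fields at once, regard $T_x$ and $X_\mu$ as elements of the product of the algebras $\cH(G^+,I)$ over all $F$, taken up to isomorphism. This product is an algebra over $R=\ZZ[t,t^{-1}]$, with $t$ acting on each factor as the corresponding $q$. Let $H$ be the $R$-subalgebra generated by the $T_i$; it contains their inverses. Put
\begin{align*}
M=\sum_{x\in\cW_\cT}R\,T_x,\qquad A=\sum_{\mu\in\cT}X_\mu H.
\end{align*}
By Proposition \ref{prop:im}, $M$ is an $H$-bimodule. By \eqref{eq:bernstein} and $X_\mu X_\nu=X_{\mu+\nu}$, $A$ is a ring. We claim that $M=A$.

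Each $x\in\cW_\cT$ lies in $W\pi^\lambda W$ for some dominant $\lambda$. So \eqref{eq:im} gives $T_x\in HX_\lambda H\subset A$.

For the other inclusion it suffices to show that $X_\mu\in M$. We use induction on
\begin{align*}
d(\mu)=\max_{v\in W}\langle v\mu,\rho^\vee\rangle-\langle\mu,\rho^\vee\rangle\in\ZZ_{\ge0};
\end{align*}
by \eqref{eq:rho}, the maximum is attained when $v\mu$ is dominant. If $\mu$ is dominant, then $X_\mu=T_{\pi^\mu}$. Otherwise choose $i$ with $\langle\mu,\alpha_i^\vee\rangle<0$. Every coweight $\nu$ on the right of \eqref{eq:bernstein} lies on the segment from $\mu$ to $s_i\mu$ and satisfies $\langle\nu,\rho^\vee\rangle>\langle\mu,\rho^\vee\rangle$. The first term of $d$ is convex and $W$-invariant, so $d(\nu)<d(\mu)$. By induction $T_iX_\mu\in M$, and hence $X_\mu\in M$. This proves the claim.

Thus $T_xT_y\in M$, and there is $p\in R$ with $a^z_{x,y}=p(q)$ for every $F$. By \eqref{eq:convolution} these values are integers. The part of $p$ of negative degree therefore takes an integer value at every prime power $q$. It tends to $0$ as $q\to\infty$, so it has infinitely many zeros and vanishes. Hence $p\in\ZZ[t]$.
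\end{proof}

\section{Bruhat orders and the semi-infinite length}\label{sec:order}

From now on $\bG$ is an arbitrary Kac-Moody group.

\subsection{The length function and the two orders}

Order $\QQ\oplus\ZZ\eps$ lexicographically, so that $\eps$ is positive and infinitesimal. For $\mu\in\cT$, let
\begin{align*}
N_\mu=\{\gamma^\vee>0\mid\langle\mu,\gamma^\vee\rangle<0\},
\end{align*}
and let $\mu_+$ be the dominant element of $W\mu$. The length function of \cite{m} is
\begin{align}\label{eq:length}
\ell(\pi^\mu w)=2\langle\mu_+,\rho^\vee\rangle+\eps\Big(\#\big(\Inv(w^{-1})\setminus N_\mu\big)-\#\big(\Inv(w^{-1})\cap N_\mu\big)\Big).
\end{align}
Its values lie in $\ZZ\oplus\ZZ\eps$ when $\rho^\vee$ is integral, as it is in \cite{m}.

\begin{Definition}
Consider the pairs $x,xs_a\in\cW_\cT$ with $a$ a positive double affine root. The \emph{Bruhat preorder} is generated by the relations $x\le xs_a$ for which $x(a)>0$. The \emph{second Bruhat order} is generated by the relations $x\preceq xs_a$ for which $\ell(x)<\ell(xs_a)$.
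\end{Definition}

The relation $\preceq$ is antisymmetric, because $\ell$ increases strictly along each generating relation.

\subsection{The length function as a maximum}

Define the \emph{semi-infinite length} on the whole group $\cW_P$ by
\begin{align}
L(\pi^\nu v)=2\langle\nu,\rho^\vee\rangle+\eps|v|.
\end{align}

\begin{Lemma}\label{lem:sign}
Let $z=\pi^\nu v\in\cW_P$, and let $a=\beta^\vee+n\pi$ be positive. Then $L(zs_a)>L(z)$ if $v\beta^\vee>0$, and $L(zs_a)<L(z)$ if $v\beta^\vee<0$.
\end{Lemma}

\begin{proof}
Since $zs_a=\pi^{\nu+nv\beta}vs_\beta$, we have
\begin{align}\label{eq:difference}
L(zs_a)-L(z)=2n\langle v\beta,\rho^\vee\rangle+\eps\big(|vs_\beta|-|v|\big).
\end{align}
If $n>0$, the first term has the sign of $v\beta^\vee$ and outweighs the second. If $n=0$, then $\beta^\vee>0$ and \eqref{eq:reflection} applies.
\end{proof}

\begin{Lemma}\label{lem:max}
For $x\in\cW_\cT$ we have $\ell(x)=\max_{z\in\cW_P}\big(L(zx)-L(z)\big)$.
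\end{Lemma}

\begin{proof}
Write $x=\pi^\mu w$ and $z=\pi^\nu v$, and let $\chi$ be the indicator function of $\Inv(w^{-1})$. By \eqref{eq:product} and \eqref{eq:rho},
\begin{align}
L(zx)-L(z)&=2\langle v\mu,\rho^\vee\rangle+\eps\big(|vw|-|v|\big)\label{eq:increment}\\
&=L(x)-2\sum_{\gamma^\vee\in\Inv(v)}\big(\langle\mu,\gamma^\vee\rangle+\eps\chi(\gamma^\vee)\big).\notag
\end{align}
The summand is $\le0$ on $N_\mu$ and $\ge0$ on all other positive roots. So any $v$ with $\Inv(v)=N_\mu$ gives the maximum.

Take $v$ of minimal length with $v\mu$ dominant. Dominance shows that $N_\mu\subset\Inv(v)$, and that $\langle\mu,\gamma^\vee\rangle\le0$ for $\gamma^\vee\in\Inv(v)$. Equality cannot occur, since it would give $vs_\gamma\mu=v\mu$ with $|vs_\gamma|<|v|$. Hence $\Inv(v)=N_\mu$. For this $v$, \eqref{eq:product} turns \eqref{eq:increment} into \eqref{eq:length}.
\end{proof}

\subsection{Equality of the two orders}

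\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $a=\beta^\vee+n\pi$ be positive, and suppose that $x=\pi^\mu w$ and $y=xs_a$ lie in $\cW_\cT$. Assume first that $b=x(a)$ is positive. Note that $b\in w\beta^\vee+\ZZ\pi$ and $s_by=x$. By Lemma \ref{lem:max}, choose $z=\pi^\nu v$ with $\ell(x)=L(zx)-L(z)$.

If $vw\beta^\vee>0$, then Lemma \ref{lem:sign} gives $L(zxs_a)>L(zx)$, and so
\begin{align*}
\ell(y)\ge L(zy)-L(z)>L(zx)-L(z)=\ell(x).
\end{align*}
If $vw\beta^\vee<0$, then Lemma \ref{lem:sign} gives $L(zs_b)<L(z)$, and so
\begin{align*}
\ell(y)\ge L(zs_by)-L(zs_b)>L(zx)-L(z)=\ell(x).
\end{align*}
Thus $x(a)>0$ implies $\ell(y)>\ell(x)$. If instead $x(a)<0$, then $y(a)>0$, and exchanging $x$ and $y$ gives $\ell(y)<\ell(x)$. The two orders therefore have the same generating relations.
\end{proof}

\section{Some further remarks}

The proofs of both theorems are now complete. We end with two short complements.

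\subsection{Real values of $\eps$}

The case $\eps=1$ of the next statement was asked for in \cite{m} and proved in \cite{mo}.

\begin{Proposition}
Replace $\eps$ by a real number in $(0,1]$. Then $x<y$ in $\cW_\cT$ still implies $\ell(x)<\ell(y)$.
\end{Proposition}

\begin{proof}
The proof of Lemma \ref{lem:max} needs only $0\le\eps\le1$. So Section \ref{sec:order} applies unchanged once the first term of \eqref{eq:difference} is known to outweigh the second for $n>0$. Let $\gamma$ be the positive coroot among $\pm v\beta$. Since $vs_\beta=s_\gamma v$, it is enough to check the familiar inequality $|s_\gamma|<2\langle\gamma,\rho^\vee\rangle$ (compare \cite{bfp} and \cite[Section 3.1]{mo}). By \eqref{eq:rho},
\begin{align*}
2\langle\gamma,\rho^\vee\rangle=\langle\gamma,\rho^\vee-s_\gamma\rho^\vee\rangle=\sum_{\eta^\vee\in\Inv(s_\gamma)}\langle\gamma,\eta^\vee\rangle.
\end{align*}
Each of the $|s_\gamma|$ terms is at least $1$, because $\eta^\vee-\langle\gamma,\eta^\vee\rangle\gamma^\vee<0$. The term $\eta^\vee=\gamma^\vee$ equals $2$.
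\end{proof}

\subsection{The preorder on $\cW_P$}

In \cite{bkp} the preorder is generated on all of $\cW_P$ and then restricted to $\cW_\cT$, whereas \cite{m} allows only chains inside $\cW_\cT$. The two definitions agree. Indeed, let $x=\pi^\mu w\in\cW_P$ and $xs_a\in\cW_\cT$, with $a=\beta^\vee+n\pi$ and $x(a)=\gamma^\vee+m\pi$ both positive. Then $\cT$ contains $\mu+n\gamma$, and hence also $s_\gamma(\mu+n\gamma)=\mu-m\gamma$. As $m,n\ge0$, convexity gives $\mu\in\cT$. So an increasing chain that ends in $\cW_\cT$ lies entirely in $\cW_\cT$.

If only antisymmetry is wanted, there is an even quicker argument in symmetrizable type, which includes the affine case. It is classical that reflecting a point to the far side of a wall increases its distance from a base point. That computation does not need a definite form.

\begin{Proposition}
If $\bG$ is symmetrizable, the Bruhat preorder is antisymmetric on all of $\cW_P$.
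\end{Proposition}

\begin{proof}
The space $V=P\otimes\RR$ has a $W$-invariant symmetric form with $(\beta,\beta)>0$ and $2(\beta,\xi)=(\beta,\beta)\langle\xi,\beta^\vee\rangle$ for all real coroots $\beta$ and all $\xi\in V$ \cite[Section 2.1 and Proposition 3.9]{kac}. Let $\pi^\mu w$ act on $V$ by $\xi\mapsto w\xi-\mu$, and view $a=\beta^\vee+n\pi$ as the function $\xi\mapsto\langle\xi,\beta^\vee\rangle+n$. Then $s_a\xi=\xi-a(\xi)\beta$ and $x(a)=a\circ x^{-1}$. Fix $\xi\in V$ and put $D(x)=(\xi-x^{-1}\xi,\ \xi-x^{-1}\xi)$. Expanding, with $b=x(a)$, we find
\begin{align*}
D(xs_a)-D(x)=(\beta,\beta)\,a(\xi)\,b(\xi).
\end{align*}
A given increasing chain involves finitely many positive roots $a$ and $b$. All of them are positive at a strictly dominant $\xi$ close enough to $0$. For that $\xi$ the function $D$ increases strictly along the chain, so the chain cannot close up.
\end{proof}

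\end{document}
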